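\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp constants for Sidon subsets and Sidon partitions of $B_2[2]$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite set $A\subset\R$ is a $B_2[k]$-set if no real number has more than $k$ representations $x+y$ with $x,y\in A$ and $x<y$. In 1985, Alon and Erd\H{o}s proved that, for fixed $k\ge2$, the number of Sidon sets needed to partition an $n$-element $B_2[k]$-set has order $n^{1/3}$ in the worst case, leaving the asymptotic constant open. We determine it for $k=2$: every $n$-element $B_2[2]$-set is a union of
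\[
\Bigl(\frac23+o(1)\Bigr)n^{1/3}
\]
Sidon sets, and hence has a Sidon subset of size $(\frac32-o(1))n^{2/3}$. Both constants are best possible.

The proof applies to arbitrary sets of reals. If an element of $A$ lies on average in at most $t^3$ additive quadruples, and $t\to\infty$, then $A$ has a Sidon subset of size $(\frac32-o(1))|A|/t$. This is twice the classical deletion bound, and the constant is again best possible.
\end{abstract}

\maketitle

\section{Introduction}

We call a finite set $S\subset\R$ \emph{Sidon} if $x+y=z+w$ with $x,y,z,w\in S$ forces $\{x,y\}=\{z,w\}$. Given a finite $A\subset\R$, we write $h(A)$ for the size of its largest Sidon subset, and $\chi(A)$ for the least number of Sidon sets with union $A$. Thus $h(A)\chi(A)\ge|A|$.

Koml\'os, Sulyok and Szemer\'edi~\cite{KSS} showed that $h(A)\ge c|A|^{1/2}$ always holds; see~\cite{BR} for a recent improvement of the constant. Much more is true when $A$ has few additive coincidences. We obtain sharp constants under two hypotheses of this kind: a bound on the representation function, and a bound on the number of additive quadruples.

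\subsection{A problem of Alon and Erd\H{o}s on $B_2[k]$-sets}

A finite set $A\subset\R$ is a \emph{$B_2[k]$-set} if every real number has at most $k$ representations $x+y$ with $x,y\in A$ and $x<y$. Put
\[
h_k(n):=\min_A h(A),\qquad \chi_k(n):=\max_A\chi(A),
\]
where $A$ ranges over all $B_2[k]$-sets of size $n$.

The $B_2[1]$-sets are the weak Sidon sets, for which Ma and Tang~\cite{MT} proved $h_1(n)=\lceil(n+1)/2\rceil$. From $k=2$ on, the growth is no longer linear. Answering a question of Erd\H{o}s~\cite{Er}, Alon and Erd\H{o}s~\cite{AE} showed that $h_k(n)=\Theta_k(n^{2/3})$ and $\chi_k(n)=\Theta_k(n^{1/3})$.\footnote{In~\cite{AE} the sets consist of integers and the parts need only be weak Sidon. Our results hold in that setting too: the parts we find are Sidon, while our examples consist of integers and have no large weak Sidon subset.} Their upper and lower constants differ, which leaves the following problem.

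\begin{problem}[see~\cite{AE}]\label{prob}
For $k\ge2$, is there a constant $c_k$ with $\chi_k(n)=(c_k+o(1))n^{1/3}$, and what is its value?
\end{problem}

Our main theorem settles the case $k=2$, together with the corresponding question for $h_2(n)$.

\begin{theorem}\label{thm:two}
As $n\to\infty$,
\[
\chi_2(n)=\Bigl(\frac23+o(1)\Bigr)n^{1/3}
\qquad\text{and}\qquad
h_2(n)=\Bigl(\frac32+o(1)\Bigr)n^{2/3}.
\]
\end{theorem}

We do not settle Problem~\ref{prob} for $k\ge3$. For large $k$, however, our bounds are within $15\%$ of the truth.

\begin{theorem}\label{thm:k}
For every fixed $k\ge2$,
\[
\chi_k(n)\le\Bigl(\frac23+o(1)\Bigr)(k-1)^{1/3}n^{1/3},
\qquad
h_k(n)\ge\Bigl(\frac32-o(1)\Bigr)(k-1)^{-1/3}n^{2/3}.
\]
If $k$ is sufficiently large, then neither bound can be improved by a factor of $1.15$.
\end{theorem}

\subsection{Sets with few additive quadruples}

An \emph{additive quadruple} is a set of four reals $a<b<c<d$ with $a+d=b+c$. Let $Q(A)$ be the number of additive quadruples in $A$, and let $\Delta(A)$ be the largest number of them through one element. The upper bounds on $\chi_k(n)$ come from the following statement.

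\begin{theorem}\label{thm:cover}
For every $\eps>0$ and all $t\ge t_0(\eps)$, the following holds. If $A\subset\R$ is finite and $\Delta(A)\le t^3$, then all but at most $\eps|A|$ elements of $A$ can be covered by at most $(\frac23+\eps)t$ Sidon sets.
\end{theorem}

For a single Sidon subset, a bound on average is enough.

\begin{theorem}\label{thm:energy}
For every $\eps>0$ and all $t\ge t_0(\eps)$, every finite $A\subset\R$ with $4Q(A)\le t^3|A|$ satisfies
\[
h(A)\ge\Bigl(\frac32-\eps\Bigr)\frac{|A|}{t}.
\]
\end{theorem}

The constants $\frac23$ and $\frac32$ are optimal; see Section~\ref{sec:examples}. The standard argument, used for instance in~\cite{AE,RW}, takes a random subset and deletes a point from each surviving quadruple. Optimized as in Spencer's bound for hypergraphs~\cite{Sp}, it gives Theorem~\ref{thm:energy} with $\frac34$ in place of $\frac32$. Iterating it gives the first bound of Theorem~\ref{thm:k} with $4$ in place of $\frac23$.

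\subsection{Proof strategy}

Group the pairs of $A$ by their sum, and also by their difference. A Sidon set contains at most one pair from each group. Only groups with about $t^2$ pairs affect the constant. In a random sample of density $O(1/t)$, few short cycles pass through these groups, or through the quadruples coming from much smaller groups. Sampling to remove short cycles follows Duke, Lefmann and R\"odl~\cite{DLR}, and the principle that constraints without short cycles are cheap goes back to Ajtai, Koml\'os, Pintz, Spencer and Szemer\'edi~\cite{AKPSS}. The graph formed by the pairs in the large groups, however, keeps its short cycles.

To handle this graph, we improve a \emph{random} Sidon set by local search. An element earns a reward while its probability of being chosen is below $3/(2t)$. A pair incurs a price once its probability is close to its share of its group. The absence of short cycles shows that a profitable move is legal with probability bounded away from zero, so the search reaches an approximate local optimum. We analyse this optimum with a random order, as in the usual proof of the Caro--Wei bound (see~\cite{AS}). The constant comes from
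\begin{equation}\label{eq:max}
\max_{0\le z\le x}\sqrt z\,\Bigl(x-\frac z2\Bigr)=\Bigl(\frac{2x}{3}\Bigr)^{3/2}.
\end{equation}
R\"odl's nibble~\cite{Ro} then turns the random set into a partition. The matching example is the one used in~\cite{AE}.

\subsection{Paper organization}

Section~\ref{sec:prelim} introduces conflict systems and proves three elementary lemmas. Section~\ref{sec:sparse} carries out the local search and the nibble. Theorems~\ref{thm:cover} and~\ref{thm:energy} are proved in Section~\ref{sec:quad}, and Theorems~\ref{thm:two} and~\ref{thm:k} in Section~\ref{sec:bk}.

\section{Preliminaries}\label{sec:prelim}

A \emph{pair} is a two-element set, and $x_+:=\max(x,0)$.

\subsection{Additive quadruples and bundles}

A \emph{bundle} of $A$ consists of all pairs in $A$ with a given sum, or of all pairs in $A$ with a given absolute difference. Each pair lies in two bundles, and is determined by them. Two disjoint pairs in a bundle form an additive quadruple. Conversely, each of the three ways to split an additive quadruple into two pairs gives two pairs of one bundle. We call these the three bundles of the quadruple. An element lies in at most two pairs of a bundle, and three elements lie in at most three additive quadruples.

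Part (iii) of the next lemma extends the count of progressions by their midpoints in~\cite{GL} and~\cite[Lemma~2.4]{MT}.

\begin{lemma}\label{lem:basic}
Let $|A|=n$ and $\Delta(A)\le t^3$, where $t\ge1$.
\begin{enumerate}
\item[(i)] A subset of $A$ is Sidon if and only if it contains no additive quadruple and no $3$-term arithmetic progression.
\item[(ii)] For $b\ge6$, each element lies in at most $6t^3/b$ pairs that belong to a bundle of size at least $b$.
\item[(iii)] There are at most $2nt^{3/2}$ three-term arithmetic progressions in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nontrivial solution of $x+y=z+w$ has four distinct entries or is of the form $x+y=2z$. This gives (i).

A pair in a bundle of size at least $b$ is disjoint from at least $b-3\ge b/2$ pairs of that bundle, so it lies in at least $b/2$ additive quadruples. A quadruple through $v$ contains three pairs through $v$. This gives (ii).

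Let $b_v$ be the number of progressions with midpoint $v$. Their pairs of endpoints are disjoint and have sum $2v$, so $\sum_v\binom{b_v}2\le Q(A)\le nt^3/4$. By the Cauchy--Schwarz inequality, $\sum_v(b_v-1)_+\le nt^{3/2}$, and (iii) follows.
\end{proof}

\subsection{Conflict systems}

\begin{definition}
A \emph{system} $\cS$ consists of a finite vertex set $V$, a family of \emph{classes}, each of which is a set of at least two pairs from $V$, and a family of $4$-subsets of $V$ called \emph{blocks}. A pair that lies in some class is a \emph{link}. A set $S\subseteq V$ is \emph{independent} if it contains no block and at most one pair from each class.
\end{definition}

A \emph{conflict} is either a block, or a class together with two disjoint pairs from it. In both cases it has four vertices. The \emph{degree} of a vertex is the number of conflicts containing it. Let $\Lambda(\cS)$ count the triples $(v,T,T')$ in which $T,T'$ are conflicts, possibly equal, that share $v$ and at least one further vertex. For $U\subseteq V$, the system $\cS[U]$ keeps the pairs and blocks inside $U$, and drops classes left with fewer than two pairs.

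The \emph{incidence graph} $I(\cS)$ has a node for each vertex, link, class and block. A link is adjacent to its two vertices and to its classes, and a block is adjacent to its four vertices. This graph is bipartite, with links and blocks on one side. A cycle in it is \emph{bad} if it passes through a class or a block. We call $\cS$ \emph{$g$-sparse} if there is no bad cycle of length at most $g$. This property passes to $\cS[U]$.

We always take $g\ge4$. In a $g$-sparse system the pairs of each class are then disjoint, so a set is independent exactly when it contains no conflict.

\begin{lemma}\label{lem:thin}
Let $\cS$ have degrees at most $t^3$, and let $p,\xi>0$ and $\delta\ge0$. Let $U\subseteq V$ be a random set such that $|\Pp(W\subseteq U)-p^{|W|}|\le\delta p^{|W|}$ whenever $|W|\le7$. Then the expected number of vertices of degree greater than $(1+\xi)(pt)^3$ in $\cS[U]$ is at most
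\[
\xi^{-2}\Bigl(4\delta p|V|+\frac{\E\Lambda(\cS[U])}{(pt)^6}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $v$ have degree $d$ in $\cS$ and degree $X$ in $\cS[U]$, with $X=0$ if $v\notin U$. Let $\Lambda_v$ be the contribution of $v$ to $\Lambda(\cS[U])$. Then $\E X\ge(1-\delta)p^4d$ and $\E X^2\le(1+\delta)p^7d^2+\E\Lambda_v$. Hence
\[
\E\bigl[\mathbf 1_{v\in U}(X-p^3d)^2\bigr]\le4\delta p^7t^6+\E\Lambda_v.
\]
Apply Markov's inequality and sum over $v$.
\end{proof}

\subsection{An inequality for random orders}

\begin{lemma}\label{lem:order}
Let $a_1,\dots,a_j\ge0$ have sum at most $1$, and put $M=\sum_i a_i^{4/3}$. Order the symbols $0,1,\dots,j$ uniformly at random, and let $Z$ be the sum of $a_i$ over those $i$ that come after $0$. Then, for all $w\ge0$,
\[
\E\min(w,1-Z)\le w^{2/3}\Bigl(1-\frac M2\Bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $0<w\le1$, that $j\ge1$, and that $a_1\ge\dots\ge a_j$. Put
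\[
\mu=a_1+\tfrac23(a_2+\dots+a_j),\qquad z=(1-\mu)^{1/3}.
\]
The symbol $1$ comes after $0$ with probability $\frac12$, and the conditional mean of $Z$ given this event is $\mu$. By Jensen's inequality,
\[
w^{-2/3}\,\E\min(w,1-Z)\le\frac{w+\min(w,z^3)}{2w^{2/3}}.
\]
For $w\le z^3$ the right side is at most $z$. For $z^3\le w\le1$ it is a convex function of $w^{1/3}$, so it is at most $\max(z,1-\mu/2)$. It therefore suffices to prove that $M\le\mu$ and $M\le2(1-z)$.

Write $(a_1,\dots,a_j)=\sum_i\lambda_iu_i$, where $\lambda_i\ge0$ and $u_i$ consists of $i$ ones followed by zeros. Then $\sum_i i\lambda_i\le1$ and $\mu=\sum_i\lambda_i(2i+1)/3$. The function $M$ is convex, vanishes at $0$, and takes the value $i^{-1/3}$ at $u_i/i$. The AM--GM inequality gives $i^{-1/3}\le(2i+1)/(3i)$. Hence $M\le\mu$.

Next, Minkowski's inequality gives $M^{3/4}\le\sum_i\lambda_ii^{3/4}$. Over positive integers $i$, the ratio $81i^3/(2i+1)^4$ is largest at $i=2$, where it equals $648/625$. Therefore
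\[
M^3\le\frac{648}{625}\mu^4=\frac{648}{625}(1-z)^3F(z),
\qquad F(z):=(1-z)(1+z+z^2)^4.
\]
The maximum of $F$ on $[0,1]$ is attained at $(1+\sqrt{13})/6\in(0.76,0.77)$, so $F<0.24\cdot2.37^4<7.6$. As $7.6\cdot648/625<8$, we obtain $M\le2(1-z)$.
\end{proof}

\section{Independent sets in sparse systems}\label{sec:sparse}

The core of the argument is the following proposition. It is important that $L$ does not depend on $t$.

\begin{proposition}\label{prop:random}
For every $0<\eps<1/3$ there are $L$ and $t_0$ such that, for each $t\ge t_0$, there is $g$ with the following property. Every $g$-sparse system with degrees at most $t^3$ has a random independent set $S$ with
\[
\Pp(v\in S)\le\frac3{2t},\qquad
\Pp(u,v\in S)\le\frac{L^2}{t^2},\qquad
\E|S|\ge(1-3\eps)\frac{3|V|}{2t}
\]
for all distinct $u,v\in V$.
\end{proposition}

Fix $\eps$. Let $\eta$ be a sufficiently small absolute constant times $\eps^2$, and let $t\ge2/\eta$. We may assume $V\ne\emptyset$. Write $N(v)$ for the set of vertices linked to $v$. For a link $e$, put
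\[
r(e)=\sum_{c\ni e}(|c|-1),\qquad \rho(e)=\max\bigl(r(e),\eta t^2\bigr),
\]
where the sum is over classes. The degree bound gives
\begin{equation}\label{eq:budget}
\sum_{s\in N(v)}r(vs)\le t^3\qquad\text{for every }v\in V.
\end{equation}
In particular, all degrees in $I(\cS)$ are bounded in terms of $t$.

\subsection{Local optima}

Let $S$ be a random subset of $V$. Put $x_v=\Pp(v\in S)$ and $y_e=\Pp(e\subseteq S)$, and let $\alpha=(1-2\eps)\frac3{2t}$. Define \emph{rewards} and \emph{prices} by
\[
m_v=\Bigl(1-\frac{x_v}\alpha\Bigr)_+,\qquad
w_e=\frac{\bigl(\rho(e)y_e-1+4\eta\bigr)_+}{\eta},
\]
with $w_e=0$ if $e$ is not a link. These numbers depend only on the distribution of $S$. We call $S$ \emph{admissible} if
\begin{equation}\label{eq:adm}
x_v\le(1-\eps)\frac3{2t}\qquad\text{and}\qquad \rho(e)y_e\le1-2\eta
\end{equation}
for all vertices $v$ and links $e$. In that case $w_e\le2$.

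For $T\subseteq V$, let $\Psi(T)=\sum_{v\in T}m_v-\sum_{e\subseteq T}w_e$. Deleting $s\in S$ increases $\Psi(S)$ by $W_s-m_s$, where $W_s=\sum_{u\in S}w_{su}$. Define the random variables
\[
D_s=\mathbf 1_{s\in S}\,(W_s-m_s)_+
\]
and, if $v\notin S$ and $m_v>0$,
\begin{equation}\label{eq:gain}
G_v=\min\Bigl(1,\ \max_{R\subseteq N(v)\cap S}\bigl(\Psi((S\setminus R)\cup\{v\})-\Psi(S)\bigr)_+\Bigr).
\end{equation}
Otherwise put $G_v=0$. Thus $D_s$ and $G_v$ measure the profit from a deletion and from an insertion.

\begin{lemma}\label{lem:opt}
If $S$ is admissible and
\begin{equation}\label{eq:opt}
\sum_v\E G_v\le\eta|V|,\qquad t\sum_s\E D_s\le\eta^3|V|,
\end{equation}
then $\E|S|\ge(1-\eps)\alpha|V|$.
\end{lemma}

\begin{proof}
Implied constants in this proof are absolute. Order $V$ uniformly at random, independently of $S$. For $s\in S$, let $Z_s$ be the sum of $w_{su}$ over those $u\in S$ that come after $s$. For any $R\subseteq S$, the links inside $S$ that meet $R$ have total price at least $\sum_{s\in R}Z_s$. Taking $R=\{s\in N(v)\cap S:w_{vs}>m_s-Z_s\}$ in~\eqref{eq:gain}, we find that
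\[
m_v\le G_v+\sum_{s\in N(v)\cap S}\bigl(\min(w_{vs},m_s-Z_s)\bigr)_+
\qquad\text{whenever }v\notin S.
\]

Put $\hat m_s=m_s+\eta$, and call $s\in S$ \emph{good} if $W_s\le\hat m_s$. Define
\[
\kappa_{vs}=\begin{cases}
\min(w_{vs},\hat m_s-Z_s)&\text{if $s\in S$ is good},\\
\min(w_{vs},\hat m_s)&\text{if $s\in S$ is not good},\\
0&\text{if }s\notin S.
\end{cases}
\]
Then $\kappa_{vs}\ge0$, and $m_v\le\mathbf 1_{v\in S}+G_v+\sum_{s\in N(v)}\kappa_{vs}$ always. Since $x_v\le\eta$, we get
\begin{equation}\label{eq:sum}
\sum_vm_v\le2\eta|V|+\sum_s\sum_{v\in N(s)}\E\kappa_{vs}.
\end{equation}
Only links with $w_e>0$ contribute, and these satisfy $\rho(e)y_e\ge1-4\eta$.

First consider links with $r(e)<\eta t^2$. For these, $w_e\le2\eta t^2w_ey_e$. As $\E\kappa_{vs}\le x_sw_{vs}$, their contribution to~\eqref{eq:sum} is at most
\[
3\eta t\sum_s\sum_{v\in N(s)}w_{vs}y_{vs}
=3\eta t\sum_s\E[\mathbf 1_{s\in S}W_s]
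\le3\eta t\sum_s(x_s+\E D_s)=O(\eta|V|).
\]

Now fix $s$, and let $\sum'$ denote a sum over $v\in N(s)$ with $r(vs)\ge\eta t^2$. Let $M_s=\sum_{u\in S}(w_{su}/\hat m_s)^{4/3}$ if $s\in S$ is good, and $M_s=0$ otherwise. Put $z_s=\E M_s$, so that $0\le z_s\le x_s$. We use Lemma~\ref{lem:order} when $s$ is good, and $\min(w,m)\le w^{2/3}m^{1/3}$ when it is not. This gives
\begin{equation}\label{eq:kappa}
\E\kappa_{vs}\le w_{vs}^{2/3}\,\hat m_s^{1/3}\Bigl(x_s-\frac{z_s}2\Bigr).
\end{equation}
If $s\in S$ is not good, then $D_s>\eta$, and so $\sum_{u\in S}w_{su}^{4/3}\le2W_s\le4D_s/\eta$. The Cauchy--Schwarz inequality and~\eqref{eq:budget} therefore give
\begin{align*}
\Bigl({\sum}'w_{vs}^{2/3}\Bigr)^2
&\le t^3{\sum}'\frac{w_{vs}^{4/3}}{r(vs)}
\le\frac{t^3}{1-4\eta}{\sum}'w_{vs}^{4/3}y_{vs}\\
&\le\frac{t^3}{1-4\eta}\Bigl(\hat m_s^{4/3}z_s+\frac{4\,\E D_s}\eta\Bigr).
\end{align*}
Combining this with~\eqref{eq:kappa}, \eqref{eq:max} and~\eqref{eq:adm}, we obtain
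\begin{align*}
{\sum}'\E\kappa_{vs}
&\le(1+O(\eta))\,\hat m_s\Bigl(\frac{2tx_s}3\Bigr)^{3/2}+O\Bigl(\sqrt{t\,\E D_s/\eta}\Bigr)\\
&\le(1-\eps)m_s+O\Bigl(\eta+\sqrt{t\,\E D_s/\eta}\Bigr).
\end{align*}
By~\eqref{eq:opt} and Cauchy--Schwarz, the square roots sum to at most $\eta|V|$. Hence~\eqref{eq:sum} yields $\eps\sum_vm_v=O(\eta|V|)$. By the choice of $\eta$, we have $\sum_vm_v\le\eps|V|$. The lemma follows because $x_v\ge\alpha(1-m_v)$.
\end{proof}

\subsection{Reaching a local optimum}

Put
\[
c_1=e^{-9}\eta^{6/\eta^2},\qquad c_2=\tfrac12\min(c_1\eta/2,\ \eta^3),\qquad L=2/c_2,
\]
and assume that $t\ge4L/\eta$. Let $J$ be an integer that is large in terms of $\eps$ and $t$, and set
\[
\gamma=\frac L{tJ},\qquad g=20J+8.
\]

We define random independent sets $S_0=\emptyset,S_1,\dots,S_J$. Given $S=S_j$, compute the rewards and prices from its distribution. For each $v$ with $G_v>0$, let $R_v$ be the first maximizer in~\eqref{eq:gain}, in a fixed ordering of the subsets of $V$. Call $v\notin S$ \emph{free} if both of the following hold:
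\begin{itemize}
\item no block through $v$ has its other three vertices in $S$;
\item for each $s\in N(v)\cap S$, no class containing $vs$ has a pair inside $S$.
\end{itemize}
Each vertex now receives an \emph{insertion signal} with probability $\gamma$ and a \emph{deletion signal} with probability $\gamma t$, all independently. A vertex $v$ \emph{moves} if it is free, has $G_v>0$, and receives an insertion signal. We obtain $S_{j+1}$ in three steps.
\begin{enumerate}
\item For every moving vertex $v$, add $v$ and remove $R_v$.
\item Remove every $s$ that has $D_s>0$ and receives a deletion signal.
\item Simultaneously remove all newly added vertices that lie in a conflict contained in the current set.
\end{enumerate}
The result is independent. If only one vertex moves, then step (3) removes nothing.

\begin{lemma}\label{lem:adm}
Every $S_j$ is admissible.
\end{lemma}

\begin{proof}
The probability $x_v$ can increase only while $x_v<\alpha$, and then by at most $\gamma$. So $x_v\le\alpha+\gamma$ throughout.

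If $s\in N(v)\cap S$ and $w_{vs}>1$, then $s\in R_v$, since removing $s$ gains at least $w_{vs}-m_s>0$. Thus, while $\rho(e)y_e>1-3\eta$, the link $e$ can enter the set only if both of its vertices move. In such a round $y_e$ increases by at most $\gamma^2$, and in any round it increases by at most $2\gamma$. Hence
\[
\rho(e)y_e\le1-3\eta+t^3(2\gamma+J\gamma^2)\le1-3\eta+3t^3\gamma.
\]
Both conditions in~\eqref{eq:adm} follow when $J$ is large.
\end{proof}

The next lemma is where the absence of short bad cycles is used.

\begin{lemma}\label{lem:free}
For $S=S_j$ and every vertex $v$,
\[
\E\bigl[G_v\mathbf 1_{v\text{ free}}\bigr]\ge c_1\bigl(\E G_v-\eta/2\bigr).
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be the event that $v$ has received no insertion signal in the first $j$ rounds. Then $\Pp(\Omega)\ge1-J\gamma\ge1-\eta/4$. Under $\Pp'=\Pp(\,\cdot\mid\Omega)$ the remaining signals are still independent.

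Let $I_v$ be obtained from $I(\cS)$ by deleting $v$ and all links and blocks containing $v$. On $\Omega$ the vertex $v$ is never present and never moves, so the deleted nodes have no effect on the process. Measure distances in $I_v$. Whether a vertex moves, and which vertices it removes, depends on its signal and on the current set within distance $4$. Its membership after steps (1) and (2) is then determined within distance $6$, and after step (3) within distance $10$. Since rewards and prices are deterministic, on $\Omega$ the event $u\in S_j$ depends only on signals within distance $10j$ of $u$.

Consider the following \emph{roots}: the set $N(v)$; each class that contains a link through $v$; and, for each block $T\ni v$, each of the three vertices of $T\setminus\{v\}$. A path in $I_v$ between two different roots, possibly of length zero, closes to a bad cycle in $I(\cS)$ with at most four more edges. So different roots are at distance more than $20J+4$. The restrictions of $S$ to the balls of radius $2$ about the roots therefore depend on disjoint sets of signals, and are mutually independent under $\Pp'$.

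The restriction around $N(v)$ determines $G_v$, the set $N(v)\cap S$, and
\[
X:=\sum_{s\in N(v)\cap S}r(vs).
\]
Let $c$ be a root class. Each of its $|c|-1$ pairs $f$ that avoid $v$ has $\rho(f)\ge\max(|c|-1,\eta t^2)$. By~\eqref{eq:adm},
\[
\Pp'(c\text{ has a pair inside }S)\le(1-\eta)\theta_c,
\qquad \theta_c:=\min\Bigl(1,\frac{|c|-1}{\eta t^2}\Bigr).
\]
By convexity, $1-(1-\eta)\theta_c\ge\eta^{\theta_c}$. Also $\Pp'(u\in S)\le2/t$ for every $u$, and at most $t^3$ blocks contain $v$. Consequently, given $\Omega$ and the restriction around $N(v)$, the vertex $v$ is free with probability at least
\[
(1-8/t^3)^{t^3}\,\eta^{X/(\eta t^2)}\ge e^{-9}\eta^{X/(\eta t^2)}.
\]
This is at least $c_1$ when $X\le6t^2/\eta$. By~\eqref{eq:budget} we have $\E X\le3t^2/2$, so $\Pp(X>6t^2/\eta)\le\eta/4$. Since $0\le G_v\le1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
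With $x_v$ and $y_e$ computed from $S_j$, define
\[
\Phi_j=\sum_v\int_0^{x_v}\Bigl(1-\frac x\alpha\Bigr)_+dx
-\sum_{e\text{ link}}\int_0^{y_e}\frac{(\rho(e)y-1+4\eta)_+}\eta\,dy.
\]
Then $\Phi_0=0$ and $\Phi_j\le\alpha|V|/2\le|V|/t$.

Implied constants in this proof depend on $\eps$ and $t$, but not on $J$ or $\cS$. There are $O(|V|)$ links. Given $S_j$, whether a vertex or link lies in $S_{j+1}$ depends on $O(1)$ signals, each of probability $O(\gamma)$, and nothing changes in the absence of signals. So each $x_v$ and $y_e$ changes by $O(\gamma)$ in one round. The integrands above are Lipschitz, whence
\[
\Phi_{j+1}-\Phi_j=\E\bigl[\Psi(S_{j+1})-\Psi(S_j)\bigr]+O(\gamma^2|V|),
\]
where $\Psi$ uses the rewards and prices of $S_j$.

For each term of $\Psi$, two of the relevant signals occur together with probability $O(\gamma^2)$. Up to the same error, we may therefore add the effects of single signals. An insertion signal at $v$, acting alone, increases $\Psi$ by at least $G_v\mathbf 1_{v\text{ free}}$. A deletion signal at $s$, acting alone, increases it by $D_s$. Thus
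\[
\Phi_{j+1}-\Phi_j\ge\gamma\sum_v\E\bigl[G_v\mathbf 1_{v\text{ free}}\bigr]+\gamma t\sum_s\E D_s-O(\gamma^2|V|).
\]
If~\eqref{eq:opt} fails for $S_j$, then by Lemma~\ref{lem:free} this is at least $c_2\gamma|V|$, provided that $J$ is large. Were this so for all $j<J$, we would have $\Phi_J\ge c_2J\gamma|V|=2|V|/t$, a contradiction.

Hence some $S=S_j$ satisfies~\eqref{eq:opt}. Lemmas~\ref{lem:adm} and~\ref{lem:opt} give the first and third assertions. Every element of $S$ has received an insertion signal, so $\Pp(u,v\in S)\le(J\gamma)^2=L^2/t^2$.
\end{proof}

\subsection{Covering by independent sets}

\begin{proposition}\label{prop:cover}
For every $\eps>0$ there are $C$ and $t_0$ such that, for each $t\ge t_0$, there is $g$ with the following property. Every $g$-sparse system $\cS$ with degrees at most $t^3$ has a random family of at most $(\frac23+\eps)t$ independent sets such that
\begin{enumerate}
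\item[(i)] the expected number of uncovered vertices is at most $\eps|V|+C\Lambda(\cS)/t^6$;
\item[(ii)] any two given vertices lie in a common member with probability at most $C/t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\beta$ be small in terms of $\eps$. Put $K=\lceil\beta^{-1}\log(1/\beta)\rceil$ and $t_i=e^{-i(\beta-\beta^2)}t$. Take $t$, and then $g$, large enough for Proposition~\ref{prop:random} to apply with parameter $\beta/3$ to each of $t_0,\dots,t_K$. We construct random sets $V=V_0\supseteq\dots\supseteq V_K$ such that $\cS[V_i]$ has degrees at most $t_i^3$.

Condition on $V_i$. Let $S$ be the random set that Proposition~\ref{prop:random} provides in $\cS[V_i]$, with marginals $x_v$. Add $q_i=\lceil2\beta t_i/3\rceil$ independent copies of $S$ to the family, and put
\[
p=\Bigl(1-\frac3{2t_i}\Bigr)^{q_i}\in[\tfrac12,e^{-\beta}].
\]
Keep each uncovered $v\in V_i$ independently with probability $p/(1-x_v)^{q_i}$, and discard it otherwise. The expected number of discarded vertices is
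\[
\sum_{v\in V_i}\bigl((1-x_v)^{q_i}-p\bigr)\le q_i\sum_{v\in V_i}\Bigl(\frac3{2t_i}-x_v\Bigr)\le2\beta^2|V_i|.
\]

Let $U$ be the set of kept vertices, so that $\E|U|=p|V_i|$. For $W\subseteq V_i$ with $|W|\le7$, the bound on pairs and inclusion--exclusion give
\[
\Pp(S\cap W=\emptyset)=\bigl(1+O_\beta(t^{-2})\bigr)\prod_{v\in W}(1-x_v).
\]
Hence $\Pp(W\subseteq U)=(1+O_\beta(1/t))p^{|W|}$. Obtain $V_{i+1}$ by discarding the vertices of degree greater than $t_{i+1}^3$ in $\cS[U]$. Since $t_{i+1}\ge(1+\beta^2)pt_i$, Lemma~\ref{lem:thin} bounds their expected number by $O_\beta(|V|/t+\Lambda(\cS)/t^6)$.

We have $\E|V_i|\le e^{-i\beta}|V|$. Every uncovered vertex has been discarded or lies in $V_K$, so the expected number of them is at most $5\beta|V|+O_\beta(|V|/t+\Lambda(\cS)/t^6)$. The number of sets used is
\[
\sum_{i<K}q_i\le K+\frac{2\beta t}{3(1-e^{-\beta+\beta^2})}=K+\Bigl(\frac23+O(\beta)\Bigr)t.
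\]
Finally, two given vertices lie in a common member with probability at most $\sum_{i<K}q_iL^2/t_i^2=O_\beta(1/t)$.
\end{proof}

\section{Sidon subsets in sets with few additive quadruples}\label{sec:quad}

Fix $0<\eps<1$, and take $C$ from Proposition~\ref{prop:cover}. Let $\ell$ be large in terms of $\eps$, and put $\tau=(1+\eps)\ell$. Let $g$ be given by Proposition~\ref{prop:cover} for degrees at most $\tau^3$. Let $\delta$ be small in terms of $\eps,\ell,g$, and finally let $t$ be large. In this section $o(\cdot)$ refers to $t\to\infty$ with the other parameters fixed, uniformly in $A$.

Let $|A|=n$ and $\Delta(A)\le t^3$. Define $\lambda_1=\delta$ and $\lambda_{i+1}=\delta\lambda_i^g$. Each additive quadruple has three bundles. So there is $i\le\lceil3/\delta\rceil$ such that at most $\delta nt^3$ quadruples have a bundle with size in $[\lambda_{i+1}t^2,\lambda_it^2)$. Put $\lambda=\lambda_i$, and call a bundle $c$
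\[
\begin{array}{ll}
\text{\emph{small} if }|c|<\delta\lambda^gt^2,&
\text{\emph{medium} if }\delta\lambda^gt^2\le|c|<\lambda t^2,\\[2pt]
\text{\emph{large} if }\lambda t^2\le|c|\le\sqrt\ell\,t^2,\quad&
\text{\emph{huge} if }|c|>\sqrt\ell\,t^2.
\end{array}
\]
Let $\cS$ be the system on $A$ whose classes are the large bundles, and whose blocks are the additive quadruples with three small bundles. By Lemma~\ref{lem:basic}(ii), each vertex lies in at most $6t/\lambda$ links. Any two vertices lie in at most $2\delta\lambda^gt^2$ blocks.

Put $p=1/\lceil t/\ell\rceil$, so that $\ell/2\le pt\le\ell$. Let $U$ contain each element of $A$ independently with probability $p$.

\subsection{Cleaning a random sample}

\begin{lemma}\label{lem:degrees}
We have $\E\Lambda(\cS[U])=O(\ell^{11/2}pn)$. The expected number of vertices of degree greater than $\tau^3$ in $\cS[U]$ is $O(\eps^{-2}\ell^{-1/2}pn)$. The implied constants are absolute.
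\end{lemma}

\begin{proof}
An additive quadruple carries at most three conflicts. It carries more than one only if two of its bundles are large. Such a quadruple through $v$ contains two links through $v$, so there are $O(t^2/\lambda^2)$ of them. Hence $\cS$ has degrees at most $(1+\eps)t^3$.

Fix two vertices $x,y$. At most $2\sqrt\ell\,t^2$ conflicts arising from a class have $xy$ as one of their pairs. At most $24t/\lambda$ have $x$ and $y$ in different pairs: choose the link through $x$, its class, and the pair through $y$. Counting blocks as well, $x$ and $y$ lie in at most $3\sqrt\ell\,t^2$ conflicts. Three vertices lie in at most nine conflicts. Therefore
\[
\E\Lambda(\cS[U])=O\bigl(nt^3(\sqrt\ell\,t^2p^6+p^4)\bigr)=O(\ell^{11/2}pn).
\]
The second assertion follows from Lemma~\ref{lem:thin} with $\xi=\eps$, since $\Pp(W\subseteq U)=p^{|W|}$ and $(1+\eps)^2(pt)^3\le\tau^3$.
\end{proof}

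\begin{lemma}\label{lem:cycles}
The system $\cS[U]$ can be made $g$-sparse by deleting a set of vertices of expected size $O_{\ell,g}(\delta pn)+o(pn)$.
\end{lemma}

\begin{proof}
Implied constants here depend only on $\ell$ and $g$. The \emph{support} of a cycle in $I(\cS)$ is the union of the links and blocks on it. Call the cycle \emph{clean} if each vertex on it belongs to no link or block of the cycle except its two neighbours, and each other vertex of the support belongs to exactly one link or block of the cycle.

We first show that, in any induced subsystem, a shortest bad cycle is clean unless two blocks share three vertices. It has no chord, because a chord would split it into two shorter cycles, one of them bad. Suppose that a vertex $u$ off the cycle is adjacent to two nodes $T,T'$ on it. The two arcs between $T$ and $T'$ have even length. If both have length at least $4$, then the path $TuT'$ gives a shorter bad cycle. So one arc has length $2$, and it forms a $4$-cycle with $u$. This $4$-cycle is bad, as two links cannot share two vertices. Our cycle therefore has length $4$ too. Two links share at most one class, and cannot share both $u$ and another vertex. Thus the two other nodes of the cycle are vertices, and $T,T'$ are blocks sharing three vertices.

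The expected number of pairs of blocks in $U$ that share three vertices is $O(nt^3p^5)=o(pn)$. It remains to bound the expected number of clean bad cycles of length at most $g$ with support in $U$. We can then delete one vertex from each of these configurations.

A clean cycle with no vertex node consists of $j\ge3$ disjoint links joined by classes. There are $O(nt/\lambda)$ choices for the first link and $O(t^2)$ for each of the next $j-2$. There are at most four choices for the last link, since it is determined by its two bundles. The expected number of such cycles is $O(nt^{2j-3}p^{2j}/\lambda)=o(pn)$.

Cut any other clean cycle at its vertex nodes. A resulting segment, from $x$ to $y$, is of one of three kinds, to which we assign weights:
\begin{enumerate}
\item[(a)] the link $xy$, with weight $p$;
\item[(b)] a block containing $x\ne y$, with weight $p^3$;
\item[(c)] a chain of $j\ge2$ links joined by classes, the first containing $x$ and the last containing $y$, with weight $p^{2j-1}$.
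\end{enumerate}
As the cycle is clean, the probability that its support lies in $U$ is the product of the weights of its segments.

For fixed $x$, the numbers of segments of the three kinds starting at $x$ are $O(t/\lambda)$, $O(t^3)$ and $O(t^{2j-1}/\lambda)$. Their total weight is $O(1/\lambda)$. For fixed $x$ and $y$, the segments of kind (b) have total weight at most $2\delta\lambda^gt^2p^3=O(\delta\lambda^gp)$. In kind (c), fixing $y$ leaves at most four choices for the last link, so the total weight is $O(p^2/\lambda)$.

A bad cycle has a segment of kind (b) or (c), and we list such a segment last. Summing over the starting vertex and the fewer than $g$ earlier segments bounds the expected number of cycles by
\[
O\bigl(n\lambda^{-g}(\delta\lambda^gp+p^2/\lambda)\bigr)=O(\delta pn)+o(pn).\qedhere
\]
\end{proof}

\subsection{Sidon covers and Sidon subsets}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
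Delete from $U$ the vertices given by Lemmas~\ref{lem:degrees} and~\ref{lem:cycles}. Also delete one vertex from each $3$-term progression, and one from each additive quadruple with a medium bundle. By Lemma~\ref{lem:basic}(iii) and the choice of $\lambda$, these last deletions number at most $2nt^{3/2}p^3+\delta nt^3p^4$ in expectation. Let $U'$ be the remaining set.

The system $\cS[U']$ is $g$-sparse and has degrees at most $\tau^3$. Apply Proposition~\ref{prop:cover} to it. By Lemma~\ref{lem:degrees}, the expected number of uncovered vertices of $U'$ is at most $(\eps+O(C\ell^{-1/2}))pn$.

By Lemma~\ref{lem:basic}(ii), at most $3nt/\sqrt\ell$ pairs lie in a huge bundle. Each is contained in a member of our family with probability at most $p^2C/\tau$. Whenever this happens, delete one vertex of the pair from all members. The expected loss is $O(C\ell^{-1/2}pn)$.

An additive quadruple inside a resulting member has no huge bundle and no medium bundle. By independence it has no large bundle. It would thus be a block, which independence also excludes. By Lemma~\ref{lem:basic}(i), every member is Sidon. So at most $(\frac23+\eps)\tau$ Sidon sets cover $U$, apart from a set of expected size at most
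\[
\bigl(\eps+O_\eps(\ell^{-1/2})+O_{\ell,g}(\delta)+o(1)\bigr)pn\le2\eps pn.
\]

Now assign the elements of $A$ independently and uniformly to $1/p$ parts. Each part is distributed as $U$. For some outcome, at most $2\eps n$ elements remain uncovered, and the number of Sidon sets is at most $\lceil t/\ell\rceil(\frac23+\eps)(1+\eps)\ell=(\frac23+O(\eps))t$. Since $\eps$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Let $n=|A|\ge1$ and $Q_0=nt^3/4$. Choose $A'\subseteq A$ to maximize $|A'|^4/(Q(A')+\eps Q_0)$. Write $n'=|A'|$ and $Q'=Q(A')+\eps Q_0$, and define $s$ by $s^3=4Q'/n'$.

If an element lies in $d$ additive quadruples of $A'$, then maximality gives $Q'-d\ge(1-1/n')^4Q'$, so $d\le s^3$. Moreover, $s^3\ge\eps t^3$. For large $t$, Theorem~\ref{thm:cover} therefore applies to $A'$ and gives
\[
h(A)\ge\frac{1-\eps}{2/3+\eps}\cdot\frac{n'}s.
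\]
By maximality again,
\[
\Bigl(\frac{n'}s\Bigr)^3=\frac{(n')^4}{4Q'}\ge\frac{n^4}{4(1+\eps)Q_0}=\frac1{1+\eps}\Bigl(\frac nt\Bigr)^3.
\]
Thus $h(A)\ge(\frac32-O(\eps))n/t$, as required.
\end{proof}

\section{Sidon subsets in $B_2[k]$-sets}\label{sec:bk}

\subsection{Upper bound on $\chi_k(n)$}

\begin{proof}[Proof of the inequalities in Theorem~\ref{thm:k}]
Let $A$ be a $B_2[k]$-set of size $n$. An additive quadruple through $x$ is obtained by choosing $y$, and then one of at most $k-1$ other pairs with sum $x+y$. Hence $\Delta(A)\le(k-1)n$. With $t=((k-1)n)^{1/3}$, Theorem~\ref{thm:cover} covers all but $\eps n$ elements by at most $(\frac23+\eps)t$ Sidon sets.

Subsets of $A$ are again $B_2[k]$-sets. By Theorem~\ref{thm:energy}, there is an absolute constant $m_0$ such that every subset of size $m\ge m_0$ contains a Sidon set of size at least $(k-1)^{-1/3}m^{2/3}$. Removing such a set decreases $m^{1/3}$ by at least $\frac13(k-1)^{-1/3}$. The uncovered elements therefore need at most $3\eps^{1/3}t+m_0$ further Sidon sets.

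Letting $\eps\to0$ proves the bound on $\chi_k(n)$. The bound on $h_k(n)$ follows from $h(A)\chi(A)\ge n$.
\end{proof}

\subsection{Lower bound on $\chi_k(n)$}\label{sec:examples}

We recall the construction from~\cite{Er,AE}, keeping track of its constant. For a bipartite graph $G$ whose vertices are distinct positive integers, let
\[
A(G)=\{3^u+3^v:\ uv\in E(G)\}.
\]
The ternary digits of a sum of two elements determine the multiset of endpoints of the two edges. These endpoints can be matched across the bipartition in at most two ways. Hence $A(G)$ is a $B_2[2]$-set, and its additive quadruples correspond to the $4$-cycles of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $a=\lceil n^{1/3}\rceil$ and $G=K_{a,a^2}$. Consider a subgraph without $4$-cycles, with degrees $d_1,\dots,d_{a^2}$ on the larger side. Then
\[
\sum_i(d_i-1)\le\sum_i\binom{d_i}2\le\binom a2.
\]
So $h(A(G))\le\frac32a^2$. Any $n$-element subset of $A(G)$ now shows that $h_2(n)\le(\frac32+o(1))n^{2/3}$ and $\chi_2(n)\ge(\frac23-o(1))n^{1/3}$. The reverse inequalities were proved above.
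\end{proof}

If $G$ is a disjoint union of copies of $K_{a,a^2}$, then $\Delta(A(G))<a^3$ and $h(A(G))\le\frac32|A(G)|/a$. Taking $t=a$ shows that the constants in Theorems~\ref{thm:cover} and~\ref{thm:energy} are optimal.

For large $k$ we use a theorem of Cilleruelo, Ruzsa and Vinuesa, with the numerical constant supplied by Matolcsi and Vinuesa.

\begin{theorem}[\cite{CRV,MV}]\label{thm:crv}
Let $\sigma=1.15$. For every sufficiently large $k$ and all $N\ge N_0(k)$, there is $X\subseteq\{1,\dots,N\}$ with $|X|\ge\sigma\sqrt{kN}$ such that every integer has at most $k$ ordered representations as a sum of two elements of $X$.
\end{theorem}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:k}]
Put $a=\lceil(\sigma^2kn/2)^{1/3}\rceil$, $b=\lceil n/a\rceil$ and $N=\lceil a^2/(\sigma^2k)\rceil$. Take $X$ as in Theorem~\ref{thm:crv}, so that $|X|\ge a$, and let
\[
A=\bigcup_{j=1}^b\,(X+2^{j+1}N).
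\]
Then $|A|\ge n$. A sum of two elements of $A$ determines the two translates involved and the corresponding sum in $X+X$. Hence $A$ is a $B_2[k]$-set.

Let $S\subseteq A$ contain no additive quadruple. In each translate that meets $S$, subtract the least element of $S$ there from the others. The resulting differences lie in $\{1,\dots,N\}$ and are all distinct. Therefore
\[
h_k(n)\le b+N=\Bigl(\frac32+o(1)\Bigr)\Bigl(\frac2{\sigma^2k}\Bigr)^{1/3}n^{2/3}.
\]
Since $(2/\sigma^2)^{1/3}<1.15$ and $\chi_k(n)\ge n/h_k(n)$, the assertion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKPSS} M.~Ajtai, J.~Koml\'os, J.~Pintz, J.~Spencer and E.~Szemer\'edi, \emph{Extremal uncrowded hypergraphs}, J. Combin. Theory Ser. A 32 (1982), 321--335.

\bibitem{AE} N.~Alon and P.~Erd\H{o}s, \emph{An application of graph theory to additive number theory}, European J. Combin. 6 (1985), 201--203.

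\bibitem{AS} N.~Alon and J.~Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{BR} A.~Bailleul and R.~Riblet, \emph{On the largest Sidon subset in a finite subset of $\R^N$}, arXiv:2605.03181.

\bibitem{CRV} J.~Cilleruelo, I.~Z.~Ruzsa and C.~Vinuesa, \emph{Generalized Sidon sets}, Adv. Math. 225 (2010), 2786--2807.

\bibitem{DLR} R.~A.~Duke, H.~Lefmann and V.~R\"odl, \emph{On uncrowded hypergraphs}, Random Structures Algorithms 6 (1995), 209--212.

\bibitem{Er} P.~Erd\H{o}s, \emph{Extremal problems in number theory, combinatorics and geometry}, Proceedings of the International Congress of Mathematicians (Warsaw, 1983), PWN, 1984, 51--70.

\bibitem{GL} A.~Gy\'arf\'as and J.~Lehel, \emph{Linear sets with five distinct differences among any four elements}, J. Combin. Theory Ser. B 64 (1995), 108--118.

\bibitem{KSS} J.~Koml\'os, M.~Sulyok and E.~Szemer\'edi, \emph{Linear problems in combinatorial number theory}, Acta Math. Acad. Sci. Hungar. 26 (1975), 113--121.

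\bibitem{MT} J.~Ma and Q.~Tang, \emph{Largest Sidon subsets in weak Sidon sets}, arXiv:2602.23282.

\bibitem{MV} M.~Matolcsi and C.~Vinuesa, \emph{Improved bounds on the supremum of autoconvolutions}, J. Math. Anal. Appl. 372 (2010), 439--447.

\bibitem{RW} O.~Roche-Newton and A.~Warren, \emph{Additive and multiplicative Sidon sets}, arXiv:2103.13066.

\bibitem{Ro} V.~R\"odl, \emph{On a packing and covering problem}, European J. Combin. 6 (1985), 69--78.

\bibitem{Sp} J.~Spencer, \emph{Tur\'an's theorem for $k$-graphs}, Discrete Math. 2 (1972), 183--186.

\end{thebibliography}

\end{document}
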